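\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\es}{\mathsf{e}}

\begin{document}

\title{\bf Convergence to the Plateau State in Strongly Excitatory\\ Integrate-and-Fire Networks with Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behavior of the noisy leaky integrate-and-fire Fokker-Planck equation for an excitatory network with transmission delay. It has been conjectured from simulations that, under strong excitation, the density approaches the uniform distribution between the reset and the threshold voltages, known as the plateau. We prove this for all connectivities above a constant which depends only on these two voltages. The result holds for every delay and for initial data of any size. The convergence is exponential, and the firing rate behaves like an explicit exponential times a periodic function. The proof uses a Stefan-like formulation with a Dirac source. Its integral equation shows that the firing rate grows much faster than it can lose regularity, and this allows us to average out the leak.
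\end{abstract}

\section{Introduction}

A leaky integrate-and-fire neuron is described by its membrane potential $v$. When $v$ reaches the threshold $V_F$, the neuron emits a spike and restarts from the reset value $V_R<V_F$. In a large network whose spikes are delivered after a delay $d$, the diffusion approximation of \cite{BH,Br} gives, between spikes,
$$
dv=\big(-v+bN(t-d)\big)\,dt+\sqrt2\,d\mathcal W_t .
$$
Here $\mathcal W$ is a Brownian motion, $N$ is the mean firing rate and $b$ is the connectivity, which is positive for excitatory networks. The leak and the diffusion coefficients have been scaled to one, and a constant external input is absorbed in $V_R$ and $V_F$. The density $p(v,t)$ of the voltage then solves
\begin{equation}\label{nnlif}
\left\{\begin{aligned}
&\p_tp+\p_v\big[(-v+bN(t-d))p\big]-\p_v^2p=N(t)\,\delta_{v=V_R},&&v<V_F,\ t>0,\\
&p(V_F,t)=0,\qquad N(t)=-\p_vp(V_F,t),&&t>0,\\
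&p(\cdot,0)=p_I,\qquad N=N_I\ \text{ on }[-d,0].
\end{aligned}\right.
\end{equation}
We write $L=V_F-V_R$, and we refer to \cite{CaRo} for a survey of this model.

For $d=0$, classical solutions were constructed by Carrillo, Gonz\'alez, Gualdani and Schonbek \cite{CGGS}. Their idea was to turn \eqref{nnlif} into a Stefan-like problem for the heat equation with a moving Dirac source, and then into an integral equation for the flux. These solutions are global if $b\le0$, and they may blow up if $b>0$ \cite{CCP}. All of them blow up when $b$ is large \cite{RS}. A positive delay removes the blow-up \cite{CRSS}, so that one can ask what a strongly excitatory network does for large times.

It cannot settle to a steady state, since there is none for $b$ above a critical value $b_e$ \cite{CCP}. In simulations, C\'aceres and Ramos-Lora \cite{CR} saw the firing rate grow and the density flatten to the \emph{plateau}
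$$
p_{\rm pl}=\frac1L\,\mathbf 1_{[V_R,V_F]}.
$$
A discrete scheme that freezes the input on each delay interval reproduces this behavior \cite{CCR2}. Convergence to the plateau for $b>b_e$ and $d>0$ appears in the first item of the list of expected behaviors drawn up by C\'aceres, Ca\~nizo and Ramos-Lora \cite[Section 1]{CCR1}. The rigorous convergence results that we know of concern other regimes: weak connectivity \cite{CCP,CPSS,CRSS}, neighborhoods of steady states \cite{CCR1}, and inhibitory networks \cite{GC,RiSa}. For large $b>0$ and $d>0$, the closest results exclude periodic solutions under additional conditions on the parameters \cite{CRSS,RS}. To our knowledge, no solution of \eqref{nnlif} has been shown to converge to the plateau.

We prove the conjecture for strongly excitatory networks. The admissible data are described in Definition \ref{defi-data}.

\begin{thm}\label{main}
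Let $V_R<V_F$. There exist $b_0>0$ and $\nu_0>0$, depending only on $V_R$ and $V_F$, with the following property. Let $b\ge b_0$ and $d>0$, and let $(p,N)$ be the solution of \eqref{nnlif} with any admissible data. Then there are a constant $C_*$ and a continuous, positive, $d$-periodic function $\Phi$ such that
$$
\|p(\cdot,t)-p_{\rm pl}\|_{L^1}+\Big|N(t)\Big(\frac Lb\Big)^{t/d}-\Phi(t)\Big|\le C_*\exp\Big(-\frac{\nu_0\,t}{1+d}\Big),\qquad t\ge0 .
$$
Moreover, $p(\cdot,t)\to1/L$ uniformly on compact subsets of $[V_R,V_F)$.
\end{thm}

Thus the blow-up of the instantaneous model is replaced by a growth of the activity by the factor $b/L$ per delay. The threshold $b_0$ does not depend on the delay or on the data. We have not tried to optimize it, and we make no claim for $b_e<b<b_0$.

The proof has to do more than show that $N$ is large. Modulo $L$, the voltage moves on a circle, the input rotates this circle, and the leak is a sawtooth drift. The leak averages out if the rotation speed is nearly constant during each turn. One does not expect this for an input made of short bursts of total size $L$ separated by pauses, however large its mean. We must therefore exclude bursts at the time scale $1/N$, which shrinks exponentially. We do so with the Stefan-like formulation of \cite{CGGS}, which is recalled in section 2. In section 3 we obtain bounds on the density that hold for any input, and we show that the firing rate gains a factor of order $b$ per delay. In section 4 we use the integral equation to show that the time scale on which the firing rate is regular shrinks by a factor independent of $b$, for as long as it is shorter than a fixed fraction of a turn. For large $b$ the first effect prevails. Section 5 contains the averaging argument and the proof of Theorem \ref{main}.

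\section{Relation to a Stefan-like problem}

In this section we fix the class of solutions and recall the change of variables of \cite{CGGS}, adapted to the delay in \cite{CRSS}.

\begin{defi}\label{defi-data}
The data $(p_I,N_I)$ are admissible if:
\begin{enumerate}
\item $p_I$ is a continuous probability density, of class $C^1$ on $(-\infty,V_R]$ and on $[V_R,V_F]$, with $p_I(V_F)=0$;
\item $p_I$ and $p_I'$ are $O(e^{-\varepsilon v^2})$ at $-\infty$ for some $\varepsilon>0$;
\item $N_I\ge0$ is continuous on $[-d,0]$ and $N_I(0)=-p_I'(V_F)$.
\end{enumerate}
\end{defi}

By \cite{CRSS}, for such data and $d>0$ there is a unique classical solution defined for all $t\ge0$. The functions $p$ and $N$ are continuous and non-negative, and $p$ is $C^{2,1}$ for $t>0$, $v\ne V_R$. The one-sided derivatives of $p$ at $V_R$ and $V_F$ exist, $p$ and $p_v$ decay at $-\infty$, and the mass is conserved.

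We measure the voltage by its distance $y=V_F-v$ to the threshold. Let $f(y,t)=p(V_F-y,t)$ for $y\ge0$, let $f=0$ for $y<0$, and set
$$
a(t)=bN(t-d)-V_F\ \ge\ -|V_F| .
$$
Then $N(t)=f_y(0^+,t)$ and, in the sense of distributions on $\R\times(0,\infty)$,
\begin{equation}\label{eq:f}
f_t=f_{yy}+\big((a+y)f\big)_y+N\,(\delta_{y=L}-\delta_{y=0}).
\end{equation}
Let $G(\xi,\tau)=(4\pi\tau)^{-1/2}e^{-\xi^2/4\tau}$ be the heat kernel.

\begin{lemma}\label{lem:stefan}
Fix $t_0\ge0$. For $t\ge t_0$ define
$$
\tau=\tfrac12\big(e^{2(t-t_0)}-1\big),\qquad S(\tau)=\int_{t_0}^te^{s-t_0}a(s)\,ds,\qquad x=e^{t-t_0}y+S(\tau),
$$
and put $u(x,\tau)=e^{-(t-t_0)}f(y,t)$ and $M(\tau)=e^{-2(t-t_0)}N(t)$. Then
\begin{equation}\label{stefan}
\left\{\begin{aligned}
&u_\tau=u_{xx}+M(\tau)\,\delta_{x=S_1(\tau)},\qquad x>S(\tau),\\
&u(S(\tau),\tau)=0,\qquad M(\tau)=u_x(S(\tau)^+,\tau),
\end{aligned}\right.
\end{equation}
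where $S_1(\tau)=S(\tau)+Le^{t-t_0}$ and $S'(\tau)=e^{-(t-t_0)}(bN(t-d)-V_F)$. If $w(\cdot,\tau)=G(\cdot,\tau)*u(\cdot,0)$, then
\begin{equation}\label{duhamel}
u(x,\tau)=w(x,\tau)+\int_0^\tau\big[G(x-S_1(\sigma),\tau-\sigma)-G(x-S(\sigma),\tau-\sigma)\big]M(\sigma)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The chain rule turns \eqref{eq:f} into $u_\tau=u_{xx}+M(\delta_{x=S_1}-\delta_{x=S})$ on the whole line. This gives \eqref{stefan}, and \eqref{duhamel} is Duhamel's formula.
\end{proof}

We shall use the following qualitative properties.

\begin{lemma}\label{lem:prop}
\begin{enumerate}
\item[i)] For $t>0$ we have $N(t)>0$ and $f(y,t)>0$ for all $y>0$.
\item[ii)] $N$ is locally H\"older continuous with exponent $1/4$ on $(0,\infty)$.
\item[iii)] For $t$ large, $f$ and $f_y$ are $O(e^{-y^2/3})$ as $y\to\infty$, locally uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
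Part i) follows from the strong maximum principle and Hopf's lemma. The coefficient $a$ is locally bounded, so the parabolic $L^r$ estimates up to the boundary \cite[Chapter IV]{LSU} give $f\in W^{2,1}_r$ near $y=0$, locally in $t>0$, for every $r<\infty$. Thus $f_y$ is H\"older continuous in time with any exponent below $1/2$, which gives ii). For iii) we use \eqref{duhamel} with $t_0=0$. Up to factors $e^{O(|x|)}$, all its terms and their $x$-derivatives are bounded at infinity by $\exp(-x^2/(4\tau+1/\varepsilon))$. Since $e^{2t}/(4\tau+1/\varepsilon)\to1/2$ as $t\to\infty$, the claim follows.
\end{proof}

From now on, $c$ and $C$ denote positive constants that depend only on $V_R$ and $V_F$. We call them \emph{universal}. Constants $C_*$ may also depend on $b$, $d$ and the solution, and so may the meaning of ``for large $t$''. The symbol $\es(t)$ stands for any quantity bounded by $C_*e^{-ct/(1+d)}$.

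\section{Bounds on the density and growth of the firing rate}

\subsection{The folded density}

The Dirac masses in \eqref{eq:f} cancel when translates of $f$ are added up, as in the treatment of price formation in \cite{CMP}. We define
$$
q(y,t)=\sum_{k\in\Z}f(y+kL,t),\qquad U(y,t)=\sum_{k\le0}f(y+kL,t),
$$
and we define $B$ and, for $y>0$, $B_U$ by
$$
Bq=\sum_{k\in\Z}(y+kL)f(y+kL,t),\qquad B_UU=\sum_{k\le0}(y+kL)f(y+kL,t).
$$
The functions $q$ and $B$ are $L$-periodic, and $\int_0^Lq\,dy=1$. We have $f\le U\le q$, with $U=f$ on $[0,L]$. Also $0\le B_U\le B$, because $B_U$ is the average that remains when the largest values of $y+kL$ are discarded. Summing \eqref{eq:f} gives, in the weak sense,
\begin{equation}\label{eq:qU}
q_t=q_{yy}+\big((a+B)q\big)_y\ \text{ on }\R,\qquad U_t=U_{yy}+\big((a+B_U)U\big)_y\ \text{ for }y>0 .
\end{equation}

\begin{lemma}\label{lem:B}
Let $\varphi(y)=\exp((y-L)_+^2/8)$. For large $t$,
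$$
\int_0^\infty\varphi f\,dy\le C,\qquad \int_t^{t+1}\!\!\int_0^LB^4\,dy\,ds\le C .
$$
\end{lemma}

\begin{proof}
Since $a\ge-|V_F|$, we have $\varphi''-(a+y)\varphi'\le C-\varphi$ for $y\geq0$. Since $\varphi(0)=\varphi(L)$, equation \eqref{eq:f} and Lemma \ref{lem:prop} iii) give $\frac d{dt}\int\varphi f\le C-\int\varphi f$. This proves the first bound.

Let $Z(y,t)=\sum_k(\varphi f)(y+kL,t)$, so that $\int_0^LZ\le C$. The function $\varphi$ is convex, so Jensen's inequality gives $\varphi(B)\le Z/q$, that is,
\begin{equation}\label{jensen}
(B-L)_+^2\le8\log(LZ)-8\log(Lq).
\end{equation}
Following Nash \cite{Na}, we consider $\mathcal G(t)=-\int_0^L\log(Lq)\,dy\ge0$ and $\mathcal D(t)=\int_0^L(q_y/q)^2dy$. Integrating \eqref{jensen} gives $\int_0^LB^2\le C(1+\mathcal G)$. By \eqref{eq:qU},
$$
\mathcal G'=-\mathcal D-\int_0^LB\,\frac{q_y}q\,dy\le-\frac12\mathcal D+C(1+\mathcal G).
$$
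At each time $Lq$ equals $1$ somewhere. Hence $|\log(Lq)|\le(L\mathcal D)^{1/2}$ and $\mathcal G^2\le L^3\mathcal D$. The differential inequality then shows that $\mathcal G\le C$ for large $t$, and consequently $\int_t^{t+1}\mathcal D\le C$. Finally, \eqref{jensen} gives $B^4\le C(1+Z+\mathcal D)$.
\end{proof}

We use the following special case of the theorems of Aronson and Serrin \cite{AS}. Let $0<r\le1$ and $Q_r=(x_0-r,x_0+r)\times(t-r^2,t]$. Let $z\ge0$ be a weak solution of $z_t=z_{xx}+(Hz)_x$ in $Q_r$, with $\|H\|_{L^4(Q_r)}\le K$. Then there are $C_K$ and $\beta_0\in(0,1)$, depending only on $K$, such that
\begin{align}
z(x,t-r^2/2)&\le C_K\,z(x_0,t)&&\text{for }|x-x_0|\le r/2,\label{harnack}\\
|z(x,s)-z(x',s')|&\le C_K\Big(\frac{|x-x'|+|s-s'|^{1/2}}r\Big)^{\beta_0}\sup_{Q_r}z&&\text{in }Q_{r/2}.\label{holder}
\end{align}
Let $\theta(t)=\int_0^ta$. In this section a tilde denotes a function written in the moving frame $x=y+\theta(t)$. In this frame $a$ disappears from \eqref{eq:qU}. By Lemma \ref{lem:B}, for large $t$ the estimates \eqref{harnack} and \eqref{holder} apply with universal constants to $\tilde q$, and to $\tilde U$ in cylinders contained in $\{y>0\}$.

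\begin{lemma}\label{lem:qU}
For large $t$ we have $q\le C$, and $\tilde q$ is H\"older continuous with exponent $\beta_0$ in $x$ and $\beta_0/2$ in $t$, with a universal constant. For each $y_0>0$ there is $C(y_0)$, depending also on $V_R$ and $V_F$, such that for large $t$
$$
U(\cdot,t)\ge1/C(y_0)\ \text{ on }[y_0,\infty),\qquad\|U(\cdot,t)\|_{C^{\beta_0}([y_0,\infty))}\le C(y_0).
$$
\end{lemma}

\begin{proof}
Iterating \eqref{harnack} a universal number $n$ of times with $r=1$ gives $\max q(\cdot,t)\le C\min q(\cdot,t+n/2)\le C/L$. The H\"older bound for $\tilde q$ follows from \eqref{holder}.

Let $r=\frac14\min\{y_0,(1+|V_F|)^{-1}\}$. Since $a\ge-|V_F|$, a cylinder $Q_r$ based at a point with $y\ge y_0$ lies in $\{y>0\}$. This gives the H\"older bound for $U$.

By Lemma \ref{lem:B} there is a universal $R$ such that $\int_y^{y+L}U=\int_0^{y+L}f\ge1/2$ for all $y\ge R$. Start from a point with $y\ge y_0$ and make $n$ steps, each of which decreases the time by $r^2/2$ and increases $x$ by an amount in $[r/4,r/2]$. Each step increases $y$ by at least $r/8$. If $nr\ge8R+4L$, the possible endpoints fill an interval of length at least $L$ contained in $\{y\ge R\}$. At one of them $U\ge1/(2L)$. Applying \eqref{harnack} at each step gives the lower bound.
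\end{proof}

We fix $\beta=\min\{\beta_0/2,1/4\}$, and we denote by $[\,\cdot\,]_{\beta,J}$ the H\"older seminorm on an interval $J$.

\subsection{Growth of the firing rate}

On $0<y<L/2$ we have $\LL f=f\geq 0$, where
$$
\LL=\p_t-\p_y^2-(a(t)+y)\p_y .
$$
We compare $f$ with monotone barriers, in the spirit of \cite{CPSS}.

\begin{prop}\label{prop:growth}
There are universal constants $b_1$ and $c_1$, with $c_1b_1\geq2$, such that for $b\ge b_1$ and large $t$
$$
a(t)\ge C_*^{-1}(c_1b)^{t/d}.
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:qU}, $f(L/2,t)\ge c_0$ for $t\ge t_1$, with $c_0$ universal. Let $k_0=|V_F|+1$. The function
$$
\min\big\{\varepsilon_0e^{t-t_1},\,c_0e^{-k_0L/2}\big\}\,(e^{k_0y}-1)
$$
is a subsolution for $\LL$, because $k_0(k_0+a)\ge1$. By Lemma \ref{lem:prop} i), it lies below $f$ at time $t_1$ if $\varepsilon_0>0$ is small. Hence there are a universal $c_2\le c_0$ and a time $t_2\geq t_1$ such that
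$$
f\ge c_2y\ \text{ on }[0,L/2],\qquad N\ge c_2,\qquad\text{for }t\ge t_2 .
$$
If $b_1$ is large, it follows that $a\ge2$ on $[t_2+d,\infty)$.

Suppose now that $a\ge A\ge2$ on $[s,\infty)$, where $s\ge t_2$. Let $\alpha(t)=\min\{e^{A(t-s)/L},A/2\}$. For $0<y<L/2$,
$$
\LL\big(1-e^{-\alpha y}\big)=e^{-\alpha y}\big(\alpha'y+\alpha^2-(a+y)\alpha\big)\le0 .
$$
Thus $f\ge c_2(1-e^{-\alpha y})$ for $t\ge s$, and $N(t)\ge c_2A/2$ for $t\ge s+LA^{-1}\log A$. With $c_1=c_2/4$ and $b_1$ large, we obtain
$$
a\ge c_1bA\qquad\text{on }[s+d+LA^{-1}\log A,\infty).
$$
We iterate this with $A_n=2(c_1b)^n$. Since $\sum A_n^{-1}\log A_n<\infty$, the proposition follows.
\end{proof}

In the rest of the paper $b\ge b_1$. In particular $1/a(t)=\es(t)$.

\subsection{Shape of the density}

Near the threshold the density may be small, in a way that depends on the whole past of the input. The next lemma controls it relative to its own size.

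\begin{lemma}\label{lem:shape}
There is a universal $\Lambda$ such that, for large $t$, for all $0<y_*\le L/4$ and with $J=[y_*/8,2y_*]$, the function $f=f(\cdot,t)$ satisfies
$$
f(y)\le\Lambda f(y_*)\Big(1+\frac y{y_*}\Big)\ \text{ for }y\ge0,\qquad \min_Jf\ge\frac{f(y_*)}\Lambda,\qquad[f]_{\beta,J}\le\Lambda\,y_*^{-\beta}f(y_*).
$$
\end{lemma}

\begin{proof}
{\it Step 1.-} We construct a concave profile. Let $t_3$ be so large that $a>0$ is locally H\"older continuous and $c\le f(L/2,t)\le C$ for $t\ge t_3$. Let $P$ solve $\LL P=0$ on $(0,L/2)$ for $t>t_3$, with $P(0,t)=0$ and $P(L/2,t)=1$. As initial datum we take the stationary solution of this problem with $a$ frozen at $a(t_3)$, which is increasing and concave. The compatibility conditions hold, so $P$ is $C^{2,1}$ up to the boundary \cite[Chapter IV]{LSU}.

We have $0\le P\le1$, so $P_y\ge0$ at both ends, and $(\LL-1)P_y=0$ gives $P_y\ge0$ everywhere. At both ends $P_{yy}=-(a+y)P_y\le0$, and $(\LL-2)P_{yy}=0$ gives $P_{yy}\le0$. We extend $P$ by $1$ for $y>L/2$. It remains nondecreasing and concave in $y$. On $(0,L/2)$ we have $P_t-aP_y=P_{yy}+yP_y\le P$. Therefore $e^{-t}\tilde P(x,t)$ is nonincreasing in $t$.

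{\it Step 2.-} We show that, for large $t$,
\begin{equation}\label{UP}
cP\le U\le CP\qquad\text{for all }y>0 .
\end{equation}
For $y\ge L/2$ this is Lemma \ref{lem:qU}. Let $\psi$ solve $\psi''+y\psi'+(1+\delta)\psi=0$ with $\psi(0)=1$ and $\psi'(0)=0$. For $\delta=0$ the solution is $e^{-y^2/2}$. So for a small universal $\delta>0$ it is positive on $[0,L/2]$, and then it is decreasing there. Since $a\ge0$ and $P_y\ge0$,
$$
\LL(\psi P)=-2\psi'P_y-\big(\psi''+(a+y)\psi'\big)P\ge(1+\delta)\psi P .
$$
If $C_*$ is large enough for the inequalities to hold at time $t_3$, the comparison principle gives
$$
\big(c-C_*e^{-\delta t}\psi\big)P\le f\le\big(C+C_*e^{-\delta t}\big)\psi P\qquad\text{on }[0,L/2].
$$
Here the left side is a subsolution for $\LL$ and the right side is a supersolution for $\LL-1$. This proves \eqref{UP}. The first two claims of the lemma follow from \eqref{UP}, the monotonicity and concavity of $P$, and $f\le U$.

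{\it Step 3.-} Let $0<y\le L/2$, $r=\frac12\min\{y,1\}$ and $x_0=y+\theta(t)$. Since $a\ge0$, the cylinder $Q_r$ lies in the domain of $\tilde U$. By \eqref{UP}, the monotonicity of $\tilde P$ in both variables, and two applications of \eqref{harnack},
$$
\sup_{Q_r}\tilde U\le C\tilde P(x_0+r,t-r^2)\le C\tilde U(x_0+r,t-r^2)\le Cf(y,t).
$$
By \eqref{holder}, the $\beta$-seminorm of $f$ on $(y-r/2,y+r/2)$ is at most $Cy^{-\beta}f(y,t)$. A universal number of these intervals covers $J$.
\end{proof}

\begin{lemma}\label{lem:tail}
We have $\int_L^\infty y^2f\,dy=\es(t)$. For each fixed $y_0>0$, $\|q-f\|_{C^\beta([y_0,L])}=\es(t)$.
\end{lemma}

\begin{proof}
Let $m_j=\int_L^\infty(y-L)^jf\,dy$. By \eqref{eq:f}, $m_2'\le2m_0-2am_1-2m_2$. Since $f\le C$, splitting the integral at $y=L+1/a$ gives $m_0\le C/a+am_1$. Hence $m_2'\le C/a-2m_2$, and $m_2=\es(t)$. The bound $f\le C$ also gives $m_0\le Cm_2^{1/3}$, and the first claim follows.

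On $[y_0,L]$ the function $q-f=q-U$ is bounded in $C^{\beta_0}$, and its $L^1$ norm is at most $m_0$. Since $\beta<\beta_0$, the second claim follows by interpolation.
\end{proof}

\section{Regularity of the firing rate}

We measure the relative oscillation of the input on a window of length $h$ by
$$
\Omega(t,h)=\sup_{t-h\le s<s'\le t}\frac{|a(s')-a(s)|}{a(t)}\Big(\frac h{s'-s}\Big)^\beta .
$$
It satisfies
\begin{equation}\label{scaling}
\Omega(t,h')\le(h'/h)^\beta\,\Omega(t,h)\qquad\text{for }0<h'\le h .
\end{equation}
The two quantities that we have to control are
$$
E(t)=\Omega\Big(t,\frac{2L}{a(t)}\Big),\qquad D(t)=\Big\|q(\cdot,t)-\frac1L\Big\|_{C^\beta}.
$$
The goal of this section is the following result.

\begin{thm}\label{thm:reg}
There is a universal $b_2\ge b_1$ such that, for $b\ge b_2$ and large $t$, we have $E(t)\le1/2$ and
\begin{align}
E(t+d)&\le Cb^{-\beta}\big(E(t)+D(t-h)\big)+\es(t),\label{recE}\\
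\Big|\frac{LN(t)}{a(t)}-1\Big|&\le C\big(E(t)+D(t-h)\big)+\es(t),\label{ratio}
\end{align}
where $h=L/(16a(t))$.
\end{thm}

The proof has three parts. We derive an integral equation for $M$, estimate its solution, and iterate the estimate over successive delays.

\subsection{The integral equation}

As in \cite{CGGS}, we differentiate \eqref{duhamel} in $x$ and let $x\downarrow S(\tau)$. By the jump relation for the single layer potential \cite[Chapter 8]{Fr}, the term carried by $S$ contributes $M(\tau)/2$ in addition to its direct value. To the resulting equation we add a multiple of the identity $u(S(\tau),\tau)=0$, a device used for first-passage densities in \cite{BNR}. For any $k\in\R$ we obtain
\begin{equation}\label{volterra}
M(\tau)=W_k(\tau)-I_k(\tau)+R_k(\tau),
\end{equation}
where, with $K_k(\xi,s)=2G_\xi(\xi,s)+kG(\xi,s)=(k-\xi/s)\,G(\xi,s)$,
\begin{align*}
W_k(\tau)&=(2w_x+kw)(S(\tau),\tau)=\int_0^\infty K_k(S(\tau)-x,\tau)\,u(x,0)\,dx,\\
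I_k(\tau)&=\int_0^\tau K_k\big(S(\tau)-S(\sigma),\tau-\sigma\big)M(\sigma)\,d\sigma,\\
R_k(\tau)&=\int_0^\tau K_k\big(S(\tau)-S_1(\sigma),\tau-\sigma\big)M(\sigma)\,d\sigma .
\end{align*}
We shall choose $k$ equal to the speed of the boundary. The kernel of $I_k$ then vanishes for a straight boundary, however fast it moves.

\subsection{Estimates for $M$}

The next lemma is stated on a unit time interval. Its constants do not depend on the speed $\alpha$, and this is essential.

\begin{lemma}\label{lem:flux}
Let $\Lambda$ be the constant of Lemma {\rm\ref{lem:shape}}. There are universal $\eta_0\in(0,1/10]$ and $\Delta_0$ with the following property. Let $M\ge0$ be a continuous function satisfying \eqref{volterra} on $(0,1]$ for all $k$, with $S\in C^1([0,1])$, $S(0)=0$ and $u(\cdot,0)=u_0$. Put $\gamma=S'$, $\alpha=\gamma(1)$, $\ell=1+\alpha$ and $J=[\ell/8,2\ell]$. Assume that $\alpha>0$ and that:
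\begin{enumerate}
\item[a)] $|\gamma(\tau)-\gamma(\sigma)|\le\eta\alpha|\tau-\sigma|^\beta$ for all $\sigma,\tau$, with $\eta\le\eta_0$;
\item[b)] $S_1(\sigma)-S(\tau)\ge\Delta\ge\max\{\ell,\Delta_0\}$ for all $\sigma,\tau$;
\item[c)] $u_0(\ell)=1$, $\ 0\le u_0(x)\le\Lambda(1+x/\ell)$ for $x\ge0$, $\ \min_Ju_0\ge1/\Lambda$, and $[u_0]_{\beta,J}\le\omega\ell^{-\beta}$ with $\omega\le\Lambda$.
\end{enumerate}
Then, with $\epsilon=\eta+\omega+1/\ell$, for all $\tau,\tau'\in[1/2,1]$,
$$
c\ell\le M(\tau)\le C\ell,\qquad|M(\tau)-M(\tau')|\le C\epsilon\ell\,|\tau-\tau'|^\beta,\qquad|M(1)-\alpha|\le C\epsilon\ell .
$$
\end{lemma}

\begin{proof}
Let $\bar\gamma(\tau,\sigma)=(S(\tau)-S(\sigma))/(\tau-\sigma)$. By a), both $\gamma$ and $\bar\gamma$ take values in $[0.9\alpha,1.1\alpha]$. With $s=\tau-\sigma$, the kernel of $I_k$ is
$$
H(\tau,\sigma)=(k-\bar\gamma)\,(4\pi s)^{-1/2}e^{-\bar\gamma^2s/4}.
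$$
We set
$$
\mu(\tau)=\alpha+\tau^{-1/2},\qquad g(s)=\alpha s^{-1/2}e^{-\alpha^2s/8},\qquad\mathcal M=\sup_{0<\tau\le1}\frac{M(\tau)}{\mu(\tau)}<\infty .
$$
Since $\int_0^\infty g\le C$ and $\int_0^\tau(\tau-\sigma)^{-1/2}\sigma^{-1/2}d\sigma=\pi$, we have
\begin{equation}\label{gM}
\int_0^\tau g(\tau-\sigma)M(\sigma)\,d\sigma\le C\alpha\mathcal M .
\end{equation}
We only use values $0\le k\le2\alpha$. For $|\xi|\ge\Delta\geq\ell$ and $0<s\le1$, the quantities $K_k$, $\alpha\,\p_\xi K_k$ and $\p_sK_k$ are bounded by $Ce^{-\xi^2/8s}$. Since $\int_0^1M\le2\ell\mathcal M$, it follows that
\begin{equation}\label{R}
|R_k|+|R_k'|\le Ce^{-\Delta^2/8}\ell\mathcal M .
\end{equation}

{\it Step 1.-} We bound $M$ from above and below. Take $k=\gamma(\tau)$ in \eqref{volterra}. Then $|H(\tau,\sigma)|\le C\eta\,g(\tau-\sigma)$, so \eqref{gM} gives
\begin{equation}\label{I}
|I_k(\tau)|\le C\eta\alpha\mathcal M .
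\end{equation}
By c), $u_0(x)\le C(1+|x-S(\tau)|)$, and therefore $|W_k(\tau)|\le C\mu(\tau)$. Since $\mu\ge\ell$, we obtain $\mathcal M\le C+C(\eta+e^{-\Delta^2/8})\mathcal M$. Thus $\mathcal M\le C$ if $\eta_0$ is small and $\Delta_0$ is large.

For $\tau\in[1/2,1]$ we have $0.45\alpha\le S(\tau)\le1.1\alpha$, so $J$ contains $[S(\tau)+\frac14,S(\tau)+1]$. Also $|k-S(\tau)/\tau|\le\eta\alpha$. Hence
$$
W_k(\tau)\ge\int_0^\infty\frac x\tau\,G(S(\tau)-x,\tau)\,u_0(x)\,dx-C\eta\alpha\ge c\ell-C\eta\ell .
$$
After decreasing $\eta_0$ and increasing $\Delta_0$, \eqref{R} and \eqref{I} give $M(\tau)\ge c\ell$. Note also that \eqref{R} now reads $|R_k|+|R_k'|\le C$, because $\Delta\ge\ell$.

In the next two steps we fix $1/2\le\tau_1<\tau_2\le1$ and put $r=\tau_2-\tau_1$. We use the same value $k=\gamma(\tau_2)$ at both times.

{\it Step 2.-} We estimate the increment of $I_k$. For $\sigma<\tau\le\tau_2$ we have $|k-\bar\gamma(\tau,\sigma)|\le\eta\alpha(\tau_2-\sigma)^\beta$. If $\sigma\ge\tau_1-r$, this gives
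$$
|H(\tau_i,\sigma)|\le C\eta r^\beta g(\tau_i-\sigma)\qquad\text{for }\sigma<\tau_i,\ i=1,2 .
$$
If $\sigma<\tau_1-r$ and $\tau\in[\tau_1,\tau_2]$, then $s=\tau-\sigma\ge r$ and $\tau_2-\sigma\le2s$. Moreover,
$$
|\p_\tau\bar\gamma|=\frac{|\gamma(\tau)-\bar\gamma|}s\le\eta\alpha s^{\beta-1},\qquad\big|\p_\tau\big(s^{-1/2}e^{-\bar\gamma^2s/4}\big)\big|\le Cs^{-3/2}e^{-\alpha^2s/8}.
$$
Hence $|\p_\tau H|\le C\eta s^{\beta-1}g(s)\le C\eta r^{\beta-1}g(\tau_1-\sigma)$. Combining the two ranges of $\sigma$ with \eqref{gM}, we get
$$
|I_k(\tau_2)-I_k(\tau_1)|\le C\eta\ell r^\beta .
$$

{\it Step 3.-} We estimate the increment of $W_k$. Extend $u_0$ by zero to $x<0$ and write $u_0=u_1+u_2$, where $u_1$ is continuous on $\R$, equals $u_0$ on $J$, and is constant on each side of $J$. Let $w=w_1+w_2$ be the corresponding decomposition.

We have $[u_1]_{\beta,\R}\le\omega\ell^{-\beta}$ and $|u_1-1|\le2\omega$. For $\tau\ge1/2$, the $\beta$-seminorm of $w_1$ in $x$ and its $x$-derivatives of orders one to three are at most $C\omega\ell^{-\beta}$. Since $|S(\tau_2)-S(\tau_1)|\le2\ell r$, the contribution of $w_1$ to the increment of $W_k$ is at most
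$$
C\ell\,\omega\ell^{-\beta}\big((\ell r)^\beta+r\big)\le C\omega\ell r^\beta .
$$
We have $|u_2(x)|\le C(1+|x|/\ell)$. If $\alpha\ge2$, then $u_2$ vanishes within distance $\alpha/4$ of $S(\tau)$, for all $\tau\in[1/2,1]$. So for every $\alpha>0$,
$$
|\p_x^jw_2(S(\tau),\tau)|\le Ce^{-\alpha^2/128},\qquad 0\le j\le3 .
$$
The contribution of $w_2$ to $W_k$ and to $W_k'$ is thus at most $C\ell^2e^{-\alpha^2/128}\le C$.

Steps 2 and 3 and the bound $|R_k'|\le C$ prove the H\"older estimate for $M$. Finally, take $\tau=1$ and $k=\alpha$. Step 3 gives $|W_k(1)-\alpha|\le C(\omega\ell+1)$, and the last estimate follows from \eqref{R} and \eqref{I}.
\end{proof}

\subsection{Return to the firing rate}

Let $\rho=L/16$.

\begin{prop}\label{prop:step}
There are universal constants $\eta_1,h_1,c_3,C_1$ such that the following holds for large $t$. If $0<h\le h_1$, $a(t)h\le\rho$ and $\Omega(t,h)\le\eta_1$, then
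\begin{equation}\label{step1}
\Omega(t+d,h/4)\le C_1 .
\end{equation}
If in addition $a(t)h=\rho$, then $a(t+d)\ge c_3b\,a(t)$ and
\begin{equation}\label{step2}
\Omega(t+d,h/4)+\Big|\frac{LN(t)}{a(t)}-1\Big|\le C\big(\Omega(t,h)+D(t-h)\big)+\es(t).
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:stefan} with $t_0=t-h$ and set
$$
T=\tfrac12(e^{2h}-1),\qquad A=S'(T)=e^{-h}a(t),\qquad y_*=AT+\sqrt T .
$$
For $h_1$ small we have $h\le T\le3h/2$, $\ a(t)h\le AT\le2\rho$, and $y_*\le L/4$. We rescale the problem by passing to $u(\sqrt Tx,T\tau)/f(y_*,t_0)$. The rescaled flux is $\sqrt TM(T\tau)/f(y_*,t_0)$, and in the notation of Lemma \ref{lem:flux} we have $\alpha=A\sqrt T$ and $\ell=y_*/\sqrt T$.

Since $S'=e^{-(s-t_0)}a(s)$ at the original time $s$, assumption a) holds with $\eta=C(\Omega(t,h)+h)$. This is at most $\eta_0$ if $\eta_1$ and $h_1$ are small. Before rescaling we have $S_1\ge L$ and $S\le1.1AT\le L/2$. So b) holds with $\Delta=L/(2\sqrt T)$ if $h_1$ is small. By Lemma \ref{lem:shape}, assumption c) holds with
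$$
\omega=y_*^\beta\,[f(\cdot,t_0)]_{\beta,[y_*/8,2y_*]}\big/f(y_*,t_0).
$$

The times $s\in[t-h/4,t]$ correspond to $\tau\in[T/2,T]$, and $N(s)=e^{2(s-t_0)}M(\tau)$. Lemma \ref{lem:flux} therefore gives
$$
N(t)\ge c\,f(y_*,t_0)\,a(t),\qquad|N(s)-N(s')|\le C\epsilon N(t)\Big(\frac{|s-s'|}h\Big)^\beta\quad\text{for }s,s'\in[t-h/4,t].
$$
For large $t$ we have $a(t+d)=bN(t)-V_F\ge bN(t)/2$. Thus $\Omega(t+d,h/4)\le C\epsilon$. Since $\epsilon\le C$, this proves \eqref{step1}.

Suppose now that $a(t)h=\rho$. Then $y_*\ge\rho$, so $f(y_*,t_0)\ge c$ by Lemma \ref{lem:qU}, and $a(t+d)\ge c_3b\,a(t)$. Both $h$ and $1/\alpha\le Ca(t)^{-1/2}$ are $\es(t)$. By Lemma \ref{lem:tail} with $y_0=\rho/8$,
$$
\omega+|f(y_*,t_0)-1/L|\le CD(t-h)+\es(t).
$$
Finally, the last estimate of Lemma \ref{lem:flux} gives $|N(t)-e^{h}a(t)f(y_*,t_0)|\le C\epsilon\,a(t)$. This proves \eqref{step2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
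Fix a universal $\kappa\in(0,1/4]$ with $(4\kappa)^\beta C_1\le\eta_1$, and take $b_2$ so large that $\kappa c_1b_2\ge2$ and $\kappa c_3b_2\ge1$. Let $t_*$ be a time after which Proposition \ref{prop:step} applies. The input $a$ is positive and locally H\"older continuous with exponent $1/4\ge\beta$. So there is $h_0\in(0,h_1]$, depending on the solution, such that $\Omega(t,h_0)\le\eta_1$ for all $t\in[t_*,t_*+d]$.

Fix such a $t$ and define
$$
a_n=a(t+nd),\qquad \lambda_0=h_0,\qquad \lambda_{n+1}=\kappa\min\{\lambda_n,\rho/a_n\}.
$$
By \eqref{scaling} and \eqref{step1}, applied with $h=\min\{\lambda_n,\rho/a_n\}$, we obtain inductively $\Omega(t+nd,\lambda_n)\le\eta_1$ for all $n$. If $a_j\lambda_j<\rho$ for all $j<n$, then Proposition \ref{prop:growth} gives
$$
a_n\lambda_n=\kappa^nh_0a_n\ge C_*^{-1}h_0\,2^n .
$$
Thus $a_n\lambda_n\ge\rho$ for some $n$ that is bounded independently of $t\in[t_*,t_*+d]$. This inequality persists, because it implies $a_{n+1}\lambda_{n+1}=\kappa\rho\,a_{n+1}/a_n\ge\kappa c_3b\rho\ge\rho$. We conclude that
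$$
\Omega\big(t,\rho/a(t)\big)\le\eta_1\qquad\text{for all large }t .
$$

Both parts of Proposition \ref{prop:step} now apply with $h=\rho/a(t)$. We have
$$
\frac{2L/a(t+d)}{h/4}\le\frac{128}{c_3b},
$$
which is at most $1$ if $b_2$ is large. By \eqref{scaling}, $E(t+d)\le Cb^{-\beta}\Omega(t+d,h/4)$. Then \eqref{step1} gives $E(t+d)\le1/2$ if $b_2$ is large enough. Since $\Omega(t,h)\le E(t)$, the estimates \eqref{recE} and \eqref{ratio} follow from \eqref{step2}.
\end{proof}

\section{Proof of the Main Result}

We assume that $b\ge b_2$, and we let $t_4$ be a time after which Theorem \ref{thm:reg} holds. We put $\nu=\nu_0/(1+d)$, where $\nu_0\le\min\{1,1/(2L^2)\}$ is a universal constant. It is chosen so small that each of the finitely many terms $\es(t)$ below is bounded by $C_*e^{-\nu t}$. We define
$$
\mathcal E(t)=\sup_{t_4\le s\le t}e^{\nu s}E(s)<\infty .
$$
It remains to show that a regular input flattens the folded density.

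\begin{prop}\label{prop:average}
For $t\ge t_4$ we have $e^{\nu t}D(t)\le C\mathcal E(t)+C_*$.
\end{prop}

\begin{proof}
It suffices to consider large $t$. Let $\chi$ be the $L$-periodic function equal to $y-L/2$ on $[0,L)$, which has mean zero. We can write
$$
(B-L/2)\,q=\chi q+F,\qquad F(y,t)=\sum_{k\ge1}kL\,f(y+kL,t)\quad\text{for }0\le y<L .
$$
By the Cauchy-Schwarz inequality and Lemma \ref{lem:tail},
$$
\|F\|_{L^2(0,L)}^2\le\|q\|_\infty\int_L^\infty y^2f\,dy=\es(t).
$$
We use the frame $x=y+\vartheta(t)$, where $\vartheta'=a+L/2$, and we mark functions in this frame with a hat. It differs from the frame of section 3 by a constant drift, so $\hat q$ has the H\"older regularity stated in Lemma \ref{lem:qU}. On the circle $\R/L\Z$,
$$
\hat q_t=\hat q_{xx}+\p_x\big[\chi(x-\vartheta(t))\,\hat q+\hat F\big].
$$
Let $\mathcal K_s=\p_xe^{s\p_x^2}$ and $\zeta(s)=s^{-7/8}e^{-s/L^2}$. Since $\beta\le1/4$, the standard bounds for the heat semigroup on the circle give
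$$
\|\mathcal K_s\|_{L^2\to C^\beta}+s\,\|\p_s\mathcal K_s\|_{L^2\to C^\beta}\le C\zeta(s).
$$
In Duhamel's formula on $[t/2,t]$, the contributions of $\hat q(t/2)-1/L$ and of $\hat F$ are $\es(t)$. Hence
\begin{equation}\label{avg}
D(t)\le\Big\|\int_{t/2}^t\mathcal K_{t-s}\big[\chi(\cdot-\vartheta(s))\,\hat q(s)\big]\,ds\Big\|_{C^\beta}+\es(t).
\end{equation}

We cut the time interval into turns. Let $\delta=L/\inf_{s\ge t/2}a(s)$, so that $\delta=\es(t)$. Put $s_0=t-\sqrt\delta$, and define $s_0>s_1>\dots>s_n\ge t/2$ by $\vartheta(s_j)-\vartheta(s_{j+1})=L$, with $n$ maximal. The intervals $[s_{j+1},s_j]$ and $[t/2,s_n]$ have length at most $\delta$. The pieces $[s_0,t]$ and $[t/2,s_n]$ contribute $\es(t)$ to \eqref{avg}.

On $[s_{j+1},s_j]$ we have $\zeta(t-s_j)\le C\zeta(t-s)$. There we replace $\mathcal K_{t-s}$ by $\mathcal K_{t-s_j}$ and $\hat q(s)$ by $\hat q(s_j)$. This changes the integrand by at most $C(\sqrt\delta+\delta^{\beta/2})\zeta(t-s)$, so the total error is $\es(t)$.

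Since $E(s_j)\le1/2$, we have $a\ge a(s_j)/2$ on the window that defines $E(s_j)$. This window has length $2L/a(s_j)$, so it contains $[s_{j+1},s_j]$. The integral of $\chi(x-\vartheta)\vartheta'$ over a turn vanishes. Therefore, for every $x$,
$$
\Big|\int_{s_{j+1}}^{s_j}\chi(x-\vartheta(s))\,ds\Big|=\Big|\int_{s_{j+1}}^{s_j}\chi(x-\vartheta(s))\Big(1-\frac{\vartheta'(s)}{\vartheta'(s_j)}\Big)ds\Big|\le\frac L2E(s_j)\,(s_j-s_{j+1}).
$$
Summing over $j$, we obtain
$$
D(t)\le C\mathcal E(t)\int_{t/2}^t\zeta(t-s)\,e^{-\nu s}ds+\es(t)\le C\mathcal E(t)\,e^{-\nu t}+\es(t).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We insert Proposition \ref{prop:average} into \eqref{recE}. Since $\nu d\le1$ and $\nu h\le1$, we get for large $t$
$$
e^{\nu(t+d)}E(t+d)\le Cb^{-\beta}\mathcal E(t)+C_* .
$$
We choose a universal $b_0\ge b_2$ such that $Cb_0^{-\beta}\le1/2$. For $b\ge b_0$ it follows that $\mathcal E(t)\le\frac12\mathcal E(t)+C_*$ for all $t\ge t_4$. Thus $\mathcal E$ is bounded, and
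$$
E(t)+D(t)\le C_*e^{-\nu t}\qquad\text{for }t\ge t_4 .
$$

By Lemma \ref{lem:tail},
$$
\|p(\cdot,t)-p_{\rm pl}\|_{L^1}\le LD(t)+2\int_L^\infty f\,dy\le C_*e^{-\nu t}.
$$
The same lemma shows that $f(\cdot,t)\to1/L$ uniformly on $[y_0,L]$ for each $y_0>0$.

Finally, $a(t)=bN(t-d)-V_F$ and $1/a(t)=\es(t)$, so \eqref{ratio} gives
$$
\Big|\frac{LN(t)}{bN(t-d)}-1\Big|\le C_*e^{-\nu t}\qquad\text{for large }t .
$$
The continuous function $\Psi(t)=\log N(t)-(t/d)\log(b/L)$ therefore satisfies $|\Psi(t+d)-\Psi(t)|\le C_*e^{-\nu t}$ for large $t$. Hence $\Psi(t+nd)$ converges locally uniformly as $n\to\infty$ to a continuous $d$-periodic function $\Psi_\infty$, and $|\Psi(t)-\Psi_\infty(t)|\le C_*e^{-\nu t}$ for large $t$. We take $\Phi=e^{\Psi_\infty}$, and we increase $C_*$ to cover bounded times.
\end{proof}

\end{document}
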